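\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\gm{\mathbb{G}_m}
\def\gmb#1{\mathbb{G}_{m,#1}}
\def\spec#1{\mathrm{Spec}(#1)}
\def\K{\mathrm{K}}
\def\KM{\mathrm{K}^{\mathrm{M}}}
\def\KMW{\mathrm{K}^{\mathrm{MW}}}
\def\sKMW{\mathbf{K}^{\mathrm{MW}}}
\def\GW{\mathrm{GW}}
\def\H{\mathrm{H}}
\def\HMW{\mathrm{H}_{\mathrm{MW}}}
\def\tZ{\tilde{\Z}}
\def\cor#1{\widetilde{\mathrm{Cor}}_{#1}}
\def\Tr{\mathrm{Tr}}
\def\ev{\mathrm{ev}}
\def\qf#1{\langle #1\rangle}
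\def\pf#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[The comparison theorem for MW-motivic cohomology]{A short proof of the comparison theorem for MW-motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calm\`es and Fasel that $\HMW^{n,n}(L,\Z)\simeq\KMW_n(L)$ for all $n\in\Z$, where $L$ is finitely generated over a perfect field of characteristic not $2$. Three explicit homotopies produce the relations of Milnor-Witt $\K$-theory, and a fourth one reduces every correspondence to rational points.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field with $\mathrm{char}(k)\neq 2$ and let $L/k$ be a finitely generated extension. By a theorem going back to Nesterenko-Suslin and Totaro, the motivic cohomology of $L$ in bidegree $(n,n)$ is the Milnor $\K$-group $\KM_n(L)$ (see \cite[Theorem 5.1]{MVW}). In \cite{CF1}, Calm\`es and Fasel equipped Voevodsky's finite correspondences with quadratic coefficients, and obtained a category $\cor k$ and cohomology groups $\HMW^{p,q}(-,\Z)$. Their main theorem is the quadratic analogue of this computation. The current version of \cite{CF1} refers to its main theorem without stating it; the statement and the proof are found in the companion paper \cite[Theorem 2.9]{CF2}, and again in \cite{Book}.

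For $a\in L^\times$, let $\sigma(a)\in\HMW^{1,1}(L,\Z)$ be the class of the graph of $a:\spec L\to\gm$. Let $\xi\in\HMW^{-1,-1}(L,\Z)$ be the class of the form $\qf t-1$ on $\gm$.

\begin{thm*}
The assignments $[a]\mapsto\sigma(a)$ and $\eta\mapsto\xi$ define an isomorphism of graded rings
\[
\Phi_L:\bigoplus_{n\in\Z}\KMW_n(L)\longrightarrow\bigoplus_{n\in\Z}\HMW^{n,n}(L,\Z).
\]
It is natural in $L$ and lifts the usual map from Milnor $\K$-theory to motivic cohomology.
\end{thm*}

The known proof has two difficult parts. The first is the existence of $\Phi_L$. In \cite[Theorem 4.2.2]{DF}, the Steinberg relation is imported from $\A^1$-homotopy theory (\cite{HK}; see \cite[Remark 4.8]{Hoyois} for the history of that result), with the help of the cancellation theorem of \cite{FO}. The second is surjectivity. In \cite{CF2}, where $k$ is taken to be infinite, weight one is computed separately. One then shows that $\Phi$ commutes with transfers by the method of \cite[Lemma 5.11]{MVW}, which reduces the question to extensions of prime degree through auxiliary base changes.

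We replace both parts by deformations of monic polynomials in one variable. For the Steinberg relation, we write down a cubic $Q$ such that the images of the divisors of $Q$ and of $(t-a)Q$ under $t\mapsto(t,1-t)$ can each be slid into a coordinate subtorus of $\gm^2$. Their difference is the point $(a,1-a)$. The formula for $\sigma(ab)$ is then deduced from the Steinberg relation. For surjectivity, let $p$ be irreducible of degree $d\geq 2$. The Milnor-Witt $\K$-theory of $L[t]/(p)$ is spanned by symbols of polynomials whose \emph{product} $F$ has degree less than $d$. The members of the pencil $p+sF$ are then monic and prime to $F$, and we can make one of them reducible. This lowers the degree, in all weights at once and whether or not $p$ is separable.

The argument needs no category of motives, no cancellation theorem, no separate treatment of weight one and no reduction to prime degree, and $k$ may be finite. From \cite{CF1} we take only definitions. The results that we quote are the basic properties of Milnor-Witt $\K$-theory, including the exact sequence for $L(t)$, and the functoriality of Chow-Witt groups. They are stated in Sections \ref{sec:KMW} and \ref{sec:CW}.

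Several ideas below come from earlier work. The left inverse of $\Phi_L$ is the one of \cite[\S 2.1]{CF2}, modelled on \cite[Lecture 5]{MVW}. Moving a monic polynomial with its constant term fixed is a classical device in weight one, and the quadratic homotopy of Proposition \ref{prop:log} is the usual one; compare \cite{MVW}, \cite{FO} and \cite[\S 2]{Neshitov}. Lemma \ref{lem:small} is a Milnor-Witt version of Becher's refinement \cite{Becher} of a lemma of Bass and Tate \cite{BT}, and the halving of degrees in its proof is taken from there. The two homotopies of Proposition \ref{prop:steinberg}, and the combination of Becher's bound with the pencil $p+sF$, are new as far as we know. For framed correspondences, the analogue of the theorem is due to Neshitov \cite{Neshitov} and to Druzhinin and Kylling \cite{DK}. The former obtains the Steinberg relation from transfers along cubic extensions, as in \cite{MVW}, which excludes characteristic $3$ in his setting; the latter appeal to $\A^1$-homotopy theory.

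\subsection*{Conventions}
All fields are finitely generated over $k$. Presheaves on smooth $k$-schemes are evaluated on essentially smooth ones by taking the colimit over smooth models. For a morphism $X\to S$ of essentially smooth $k$-schemes, $\omega_{X/S}$ stands for $\omega_{X/k}\otimes\omega_{S/k}^\vee$. Determinant lines are identified according to the usual sign rule \cite[\S 1]{Lectures}. The letter $s$ is reserved for the parameter of a homotopy, and $t_1,\ldots,t_n$ are the coordinates of $\gm^n$.


\section{Milnor-Witt $\K$-theory}\label{sec:KMW}

Our reference for this section is \cite[Chapter 3]{Morel}. The graded ring $\KMW_*(L)$ has generators $[a]$ of degree $1$, for $a\in L^\times$, and a central generator $\eta$ of degree $-1$. The relations are
\begin{enumerate}[(i)]
\item $[a][1-a]=0$ for $a\neq 0,1$;
\item $[ab]=[a]+[b]+\eta[a][b]$;
\item $\eta(2+\eta[-1])=0$.
\end{enumerate}
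We call $\eta^m[a_1,\ldots,a_r]=\eta^m[a_1]\cdots[a_r]$ a \emph{monomial} with entries $a_i$. As a group, $\KMW_n(L)$ is thus generated by the monomials with $r-m=n$, subject to the relations obtained by multiplying (i), (ii) and (iii) by monomials on both sides.

Put $\pf a=\eta[a]$, $\qf a=1+\pf a$ and $h=1+\qf{-1}$. The subring $\KMW_0(L)$ is central and is the Grothendieck-Witt ring $\GW(L)$. We have
\[
[1]=0,\qquad [ab]=[a]+\qf a[b],\qquad [a^{-1}]=-\qf a[a],\qquad [a^2]=h[a],
\]
as well as $[a][b]=-\qf{-1}[b][a]$, $\qf a+\qf{-a}=h$ and $h\pf a=0$.

\begin{rem}\label{rem:generators}
By the formulas for $[ab]$ and $[a^{-1}]$, if a subset $\Sigma$ generates the group $L^\times$, then the monomials with entries in $\Sigma$ generate $\KMW_*(L)$ additively.
\end{rem}

\subsection{Residues}

Let $\pi\in L[t]$ be monic and irreducible. We write $L_\pi=L[t]/(\pi)$ and denote reduction modulo $\pi$ by a bar. The residue $\partial_\pi:\KMW_*(L(t))\to\KMW_{*-1}(L_\pi)$ commutes with $\eta$, and for units $u,u_i$ at $\pi$ it satisfies
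\[
\partial_\pi[\pi,u_1,\ldots,u_r]=[\bar u_1,\ldots,\bar u_r],\qquad \partial_\pi[u_1,\ldots,u_r]=0,\qquad \partial_\pi(\gamma[u])=\partial_\pi(\gamma)[\bar u].
\]
In particular $\partial_\pi(\qf u\gamma)=\qf{\bar u}\partial_\pi(\gamma)$. The additive map $\ev_\pi(\gamma):=\partial_\pi([\pi]\gamma)$ sends a monomial whose entries are units at $\pi$ to its reduction. By \cite[Theorem 3.24]{Morel}, the sequence
\begin{equation}\label{eq:milnor}
0\to\KMW_j(L)\to\KMW_j(L(t))\xrightarrow{(\partial_\pi)}\bigoplus_\pi\KMW_{j-1}(L_\pi)\to 0
\end{equation}
is exact.

For $X$ integral and essentially smooth, $\sKMW_j(X)$ consists of the elements of $\KMW_j(k(X))$ without residue in codimension one. The following consequence of \eqref{eq:milnor} is well known.

\begin{lem}\label{lem:contraction}
We have $\sKMW_j(X\times\A^1)=\sKMW_j(X)$. Every element of $\sKMW_j(X\times\gm)$ is uniquely of the form $\beta_0+\beta_1[t]$ with $\beta_i\in\sKMW_{j-i}(X)$.
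\end{lem}

\begin{proof}
For the spectrum of a field, this is read off from \eqref{eq:milnor}. In general, we get such an expression with $\beta_i\in\KMW_{j-i}(k(X))$, where $\beta_1=0$ in the case of $\A^1$. If $x\in X$ has codimension one, the residue along $x\times\gm$ is $\partial_x\beta_0+(\partial_x\beta_1)[t]$. By the case of the field $k(x)$, it vanishes exactly when $\partial_x\beta_0=\partial_x\beta_1=0$.
\end{proof}

\subsection{Symbols of small degree}

For $d\geq 1$, let $B_d\subset\KMW_*(L(t))$ be the graded subgroup generated by the monomials $\eta^m[f_1,\ldots,f_r]$ whose entries are nonzero polynomials with
\[
\deg f_1+\cdots+\deg f_r<d.
\]

\begin{lem}\label{lem:small}
If $p\in L[t]$ is monic and irreducible of degree $d$, then $\ev_p(B_d)=\KMW_*(L_p)$.
\end{lem}

\begin{proof}
We use induction on $d$. The polynomials of degree $\leq d/2$ form a subspace $V\subset L_p$ of dimension $>d/2$. For $a\in L_p^\times$ we therefore have $V\cap aV\neq 0$, so $V\setminus\{0\}$ generates $L_p^\times$. By Remark \ref{rem:generators}, it is enough to show that $B_d$ contains every monomial $\gamma\in\KMW_*(L(t))$ whose entries are polynomials of degree $\leq d/2$.

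If $\gamma$ has a nonzero residue, take $\pi$ of maximal degree $j$ such that $\partial_\pi\gamma\neq 0$. Then $j\leq d/2$, and by induction $\partial_\pi\gamma=\ev_\pi(\beta)$ for some $\beta\in B_j$. The element $[\pi]\beta$ belongs to $B_{2j}\subset B_d$. It has the same residue as $\gamma$ at $\pi$, and no residue at any other polynomial of degree $\geq j$. Subtracting such elements from $\gamma$, we remove its finitely many residues in degree $j$, then those in degree $j-1$, and so on. By \eqref{eq:milnor}, what is left lies in $\KMW_*(L)=B_1\subset B_d$.
\end{proof}


\section{Chow-Witt groups}\label{sec:CW}

Let $S$ be either $\spec L$ or $\A^1_L=\spec{L[s]}$. We only need the open subschemes $X$ of $\A^e_E\times_LS$, where $E/L$ is a finite extension and $e\geq 0$. They are essentially smooth over $k$, since $k$ is perfect. We set
\[
Z_j(X/S)=\varinjlim_T\H^e_T\big(X,\sKMW_{e+j}(\omega_{X/S})\big),
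\]
where $T$ runs through the closed subsets of $X$ which are finite over $S$. For $j=0$, the terms of the limit are Chow-Witt groups with supports. These cohomology groups are computed by the Rost-Schmid complex \cite[Chapter 5]{Morel}. As $T$ has no point of codimension $<e$, there are no coboundaries and they are groups of cocycles. In particular
\[
Z_j(S/S)=\sKMW_j(S)\qquad\text{and}\qquad Z_j(X/L)=\bigoplus_{x\in X\text{ closed}}\KMW_j(L(x),\omega_{L(x)/L}).
\]

We use three standard operations (\cite[Chapter 5]{Morel}, \cite[\S\S 2--3]{Lectures}, \cite[\S\S 5--6]{Feld}).
\begin{enumerate}[(a)]
\item \emph{Products.} The group $Z_*(X/S)$ is a right $\sKMW_*(X)$-module. If $S=\spec L$, a section acts on the component at $x$ through its value at $x$.
\item \emph{Push-forwards.} An $S$-morphism $f:X\to X'$ is finite on each support $T$, and induces $f_*:Z_j(X/S)\to Z_j(X'/S)$, functorially in $f$. It sends the component at a point $x$ to the component at $f(x)$ by the transfer of the residue field extension.
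\item \emph{Boundaries.} Let $X$ be open in $\A^1_S$, with $\omega_{X/S}$ trivialized by $dt$. For $T$ as above, the long exact sequence of cohomology with supports gives $\delta:\sKMW_1(X\setminus T)\to Z_0(X/S)$. If $S=\spec L$, the component of $\delta(\gamma)$ at $\pi$ is $\partial_\pi(\gamma)\otimes\chi_\pi$. Here $\chi_\pi$ is the generator $\bar\pi^\vee\otimes dt$ of $\omega_{L_\pi/L}$, with $\bar\pi$ the class of $\pi$ in $(\pi)/(\pi^2)$ and the overall sign normalized by $\chi_{t-a}=1$.
\end{enumerate}

For $S=\A^1_L$ and $i\in\{0,1\}$, pulling back to the fibre $X_i$ over $s=i$ gives a map $Z_j(X/S)\to Z_j(X_i/L)$, written $\alpha\mapsto\alpha|_i$. \emph{This restriction commutes with the three operations.} For (a) and (c), this is the naturality of sheaf cohomology with supports. For (b), it is the base change formula (\cite[\S 3]{Lectures}, \cite[\S 2]{AF}) in its simplest case, that of a principal divisor. Indeed, on cocycles the restriction is multiplication by $[s-i]$ followed by the differential, and transfers along finite maps commute with both.


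\section{Motivic cohomology}

\subsection{The diagonal groups}\label{sec:diagonal}

We unwind the definitions of \cite[\S\S 4--6]{CF1}, writing $H_n(L)$ for $\HMW^{n,n}(L,\Z)$. For $n\geq 0$, the presheaf $\tZ\{n\}$ is the quotient of $\cor k(-,\gm^n)$ by the images of the $n$ subtori $t_i=1$. For $n=-q\leq 0$, the group $\tZ\{n\}(X)$ consists of the sections of $\sKMW_0$ on $X\times\gm^q$ which restrict to zero on each $t_i=1$. Over a field, Zariski hypercohomology is the cohomology of the complex of sections. Hence $H_n(L)$ is the cokernel of the difference of the two face maps
\[
\tZ\{n\}(\A^1_L)\rightrightarrows\tZ\{n\}(L).
\]

For $S$ as in Section \ref{sec:CW}, we have $\cor k(S,\gm^n)=Z_0(\gmb S^n/S)$. This is the definition of $\cor k$, passed to the limit: a cocycle with finite support over $S$ extends to such a cocycle once the smooth model of $L$ is small enough. Composing with a graph is pulling back, by the projection formula, so the face maps are the restrictions to $s=0,1$. Therefore, for $n\geq 0$, the group $H_n(L)$ is the quotient of $Z_0(\gmb L^n/L)$ by
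\begin{itemize}
\item the cycles supported on one of the subtori $t_i=1$;
\item the differences $\alpha|_0-\alpha|_1$, for $\alpha\in Z_0(\gmb S^n/S)$ and $S=\A^1_L$.
\end{itemize}
We denote by $\sigma(a_1,\ldots,a_n)$ the class of the rational point $(a_1,\ldots,a_n)$ with coefficient $\qf 1$. It vanishes if some $a_i$ equals $1$. Let $R_n(L)\subset H_n(L)$ be the $\GW(L)$-submodule spanned by these classes.

The product on $\bigoplus_nH_n(L)$ is $\GW(L)$-bilinear. For weights of the same sign it is the exterior product, so that
\[
\sigma(a_1)\cdots\sigma(a_n)=\sigma(a_1,\ldots,a_n)\qquad\text{and}\qquad\xi^q=\pf{t_1}\cdots\pf{t_q}.
\]
For weights of opposite signs, it is given by evaluating variables of a section of $\sKMW_0$ on coordinates of a cycle. This last case only enters in the final check that $\Phi_L$ is multiplicative.

\subsection{Transfers}

Let $n\geq 0$, let $E/L$ be finite and let $\chi$ be a generator of $\omega_{E/L}$. Tensoring with $\chi$ and pushing forward along $\gmb E^n\to\gmb L^n$ preserves both kinds of relations above, since push-forwards commute with restriction. We get a homomorphism
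\[
\Tr^\chi_{E/L}:H_n(E)\to H_n(L).
\]
These maps compose in towers, the generators being multiplied. Replacing $\chi$ by $u\chi$ amounts to multiplying first by $\qf u$, so the subgroup
\[
R_n(E/L):=\Tr^\chi_{E/L}\big(R_n(E)\big)
\]
does not depend on $\chi$. The cycle with coefficient $\phi\otimes\chi$ at a closed point $x=(x_1,\ldots,x_n)$ has class $\Tr^\chi_{L(x)/L}(\phi\,\sigma(x_1,\ldots,x_n))$. Consequently
\begin{equation}\label{eq:sum}
H_n(L)=\sum_{E/L\text{ finite}}R_n(E/L).
\end{equation}

\subsection{Correspondences attached to polynomials}

\begin{defin}\label{def:D}
Let $P\in L[t]$ be monic, and let $u,f_1,\ldots,f_n\in L[t]$ be prime to $P$. Writing $f=(f_1,\ldots,f_n)$, we set
\[
D(P,u;f)=\sum_{\pi\mid P}\Tr^{\chi_\pi}_{L_\pi/L}\Big(\partial_\pi[P]\cdot\qf{\bar u}\,\sigma(\bar f_1,\ldots,\bar f_n)\Big)\in H_n(L),
\]
the sum being over the monic irreducible factors of $P$.
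\end{defin}

This class is zero if some $f_i$ equals $1$, and $D(t-a,u;f)=\qf{u(a)}\sigma(f(a))$. If $Q$ is monic and $Q(a)\neq 0$, the two expansions
\[
[(t-a)Q]=[Q]+\qf Q[t-a]=[t-a]+\qf{t-a}[Q]
\]
compute the residues at $t-a$ and at the factors of $Q$ respectively. They give
\begin{equation}\label{eq:split}
D\big((t-a)Q,1;f\big)=\qf{Q(a)}\,\sigma(f(a))+D(Q,t-a;f).
\end{equation}

All our homotopies are instances of the next lemma.

\begin{lem}\label{lem:homotopy}
Let $P\in L[s,t]$ be monic in $t$, and let $u,f_1,\ldots,f_n\in L[s,t]$ be invertible modulo $P$. Then $D(P,u;f)$ takes the same value at $s=0$ and at $s=1$.
\end{lem}

\begin{proof}
Let $S=\A^1_L$ and let $X\subset\A^1_S$ be the open subscheme where $uf_1\cdots f_n$ is invertible. It contains the zero locus of $P$, which is finite over $S$, and $f$ is an $S$-morphism $X\to\gmb S^n$. Consider
\[
\alpha=f_*\big(\delta[P]\cdot\qf u\big)\in Z_0(\gmb S^n/S).
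\]
As restriction commutes with (a), (b) and (c), the cycle $\alpha|_i$ is given by the same formula with $s=i$. It is thus the sum, over the factors $\pi$ of $P(i,t)$, of the push-forwards of $\partial_\pi[P(i,t)]\qf{\bar u}\otimes\chi_\pi$ along $\bar f:\spec{L_\pi}\to\gmb L^n$. Factoring $\bar f$ through $\gmb{L_\pi}^n$, we recognize the terms of Definition \ref{def:D}. Finally, $\alpha|_0$ and $\alpha|_1$ have the same class in $H_n(L)$.
\end{proof}


\section{The relations}

\subsection{The Steinberg relation}

\begin{prop}\label{prop:steinberg}
For $a\in L\setminus\{0,1\}$, we have $\sigma(a,1-a)=0$ in $H_2(L)$.
\end{prop}

\begin{proof}
Put $c=(1-a)^{-2}$ and
\[
Q=(t-1)^3+c\,t(t-a),\qquad P=(t-a)Q.
\]
Since $Q(a)=(a-1)^3$, formula \eqref{eq:split} reads
\[
D(P,1;t,1-t)=\qf{a-1}\,\sigma(a,1-a)+D(Q,t-a;t,1-t).
\]
As $\qf{a-1}$ is a unit, it suffices to show that the two classes $D$ vanish.

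Consider first the monic cubic
\[
Q_s=(t-1)^3+c\,(1-s+st)(t-a).
\]
Its value at $t=1$ is the nonzero constant $c(1-a)$. Hence $t-1$ is invertible modulo $Q_s$, and so are $1-s+st$ and $t-a$, whose product is congruent to $-(t-1)^3/c$. Lemma \ref{lem:homotopy} applies to $D(Q_s,t-a;1-s+st,1-t)$ and yields
\[
D(Q,t-a;t,1-t)=D(Q_0,t-a;1,1-t)=0.
\]

Next, $P$ is a monic quartic with $P(1)=1$ and $P(0)=a$. Thus $P=t^4+(1-t)G$ with $\deg G\leq 2$ and $G(0)=a$. The monic quartic
\[
P_s=t^4+(1-st)G
\]
takes the value $a$ at $t=0$. Hence $t$ is invertible modulo $P_s$, and so is $1-st$. Lemma \ref{lem:homotopy} applies to $D(P_s,1;t,1-st)$ and yields
\[
D(P,1;t,1-t)=D(P_0,1;t,1)=0.\qedhere
\]
\end{proof}

\begin{coro}\label{cor:weightone}
For distinct $a,b\in L^\times$, we have in $H_1(L)$
\begin{equation}\label{eq:difference}
\qf{a-b}\big(\sigma(a)-\sigma(b)\big)=\qf{-b}\big(\sigma(a)-\sigma(b)\big).
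\end{equation}
Moreover, $\pf{1-a}\sigma(a)=0$ for $a\neq 1$, and $\qf{-a}\sigma(a)=\sigma(a)$ for all $a\in L^\times$.
\end{coro}

\begin{proof}
Let $g,g':\gm^2\to\gm$ be the morphisms $g=bt_1$ and $g'=b$ over $L$. The operation $\alpha\mapsto(g_*-g'_*)(\alpha\cdot\pf{t_2})$ commutes with restriction to $s=0,1$. It kills the cycles supported on $t_1=1$, where $g=g'$, and those supported on $t_2=1$, where $\pf{t_2}=0$. It therefore defines a homomorphism $H_2(L)\to H_1(L)$. The image of $\sigma(a/b,1-a/b)=0$ is $\pf{1-a/b}(\sigma(a)-\sigma(b))$, and multiplying by $\qf{-b}$ gives \eqref{eq:difference}.

For $a\neq 1$, we apply \eqref{eq:difference} to the pairs $(a,1)$ and $(1,a)$. We find that $\qf{1-a}\sigma(a)$ equals both $\sigma(a)$ and $\qf{-a}\sigma(a)$. For $a=1$, the last claim is trivial.
\end{proof}

\subsection{The logarithm relation}

\begin{prop}\label{prop:log}
For $a,b\in L^\times$, we have $\sigma(ab)=\sigma(a)+\sigma(b)+\pf b\sigma(a)$. In particular, $\pf b\sigma(a)=\pf a\sigma(b)$.
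\end{prop}

\begin{proof}
Let $\Delta(a,b)=D((t-a)(t-b),1;t)$. If $a\neq b$, then \eqref{eq:split} and \eqref{eq:difference} give
\[
\Delta(a,b)=\qf{a-b}\sigma(a)+\qf{b-a}\sigma(b)=\qf{-b}\big(\sigma(a)-\sigma(b)\big)+h\,\sigma(b).
\]
The outer terms also agree if $a=b$, because $[(t-b)^2]=h[t-b]$. Now $h-\qf{-b}=\qf b$, and $\qf b\sigma(b)=\qf{-1}\sigma(b)$ by Corollary \ref{cor:weightone}. In all cases, we obtain
\[
\Delta(a,b)=\qf{-1}\big(\qf b\sigma(a)+\sigma(b)\big).
\]
The polynomial $(1-s)(t-a)(t-b)+s(t-ab)(t-1)$ is monic in $t$ with constant term $ab$. By Lemma \ref{lem:homotopy}, we get $\Delta(a,b)=\Delta(ab,1)=\qf{-1}\sigma(ab)$. This is the first formula, and the second follows by exchanging $a$ and $b$.
\end{proof}

\subsection{The homomorphism}

Let $n\geq 1$. Given a monomial $\eta^m[a_1,\ldots,a_{n+m}]$, select $n$ of its entries. Replace each selected entry $a_i$ by $\sigma(a_i)$ and each other entry by $\pf{a_i}$, and multiply the factors in order. Any two selections are related by a sequence of exchanges of a selected entry with an adjacent unselected one. Since $\sigma(a)\pf b=\pf a\sigma(b)$, the product in $H_n(L)$ does not depend on the selection.

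\begin{lem}\label{lem:Phi}
This rule defines a $\GW(L)$-linear map $\Phi_L:\KMW_n(L)\to H_n(L)$ with image $R_n(L)$.
\end{lem}

\begin{proof}
We check the multiples of the three defining relations. For (i), select the entry $a$. The product then contains $\sigma(a)\sigma(1-a)$ or $\sigma(a)\pf{1-a}$, and these vanish by Proposition \ref{prop:steinberg} and Corollary \ref{cor:weightone}. For (ii), select the entry $ab$ and use Proposition \ref{prop:log}. For (iii), leave the entry $-1$ unselected. The relation is then sent to $h$ times the image of a monomial with $m\geq 1$. That image contains a factor $\pf u$, and $h\pf u=0$.

Multiplying a monomial by $\eta[u]$ multiplies its image by $\pf u$, so $\Phi_L$ is $\GW(L)$-linear. It sends the module generators $[a_1,\ldots,a_n]$ to the generators $\sigma(a_1,\ldots,a_n)$ of $R_n(L)$.
\end{proof}


\section{Main theorem}

\subsection{A left inverse}

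\begin{prop}\label{prop:left}
For $n\geq 1$, there is a homomorphism $\theta_L:H_n(L)\to\KMW_n(L)$ such that $\theta_L\Phi_L=\mathrm{id}$.
\end{prop}

\begin{proof}
For $S$ as in Section \ref{sec:CW}, let $\rho:\gmb S^n\to S$ be the projection. For $\alpha\in Z_0(\gmb S^n/S)$, put
\[
\theta(\alpha)=\rho_*\big(\alpha\cdot[t_1,\ldots,t_n]\big)\in\sKMW_n(S).
\]
Over $\spec L$, this kills the cycles supported on $t_i=1$, as $[1]=0$. Over $\A^1_L$, the section $\theta(\alpha)$ is constant by Lemma \ref{lem:contraction}, so $\theta(\alpha|_0)=\theta(\alpha|_1)$. Hence $\theta$ induces a map $\theta_L$ on $H_n(L)$. It sends $\phi\,\sigma(a_1,\ldots,a_n)$ to $\phi\,[a_1,\ldots,a_n]$ for every $\phi\in\GW(L)$.
\end{proof}

\subsection{Reduction to rational points}

\begin{prop}\label{prop:rational}
For $n\geq 1$ and every finite extension $E/L$, we have $R_n(E/L)\subset R_n(L)$.
\end{prop}

\begin{proof}
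We use induction on $d=[E:L]$, for all fields $L$ simultaneously. The case $d=1$ is clear. If some field lies strictly between $L$ and $E$, we conclude by transitivity of the transfers. We may thus assume that $d\geq 2$ and $E=L(x)$. If $L$ is finite, we choose for $x$ a generator of $E^\times$. Let $p$ be the minimal polynomial of $x$, so that $E=L_p$.

The group $\KMW_n(E)$ is generated by monomials $\eta^m[f_1(x),\ldots,f_{n+m}(x)]$ with the following property: each $f_i\in L[t]$ divides one polynomial $F$ of degree $<d$, and $F(c)\neq 0$ for some $c\in L$. Indeed, if $L$ is infinite, we use Lemma \ref{lem:small} and take $F=\prod f_i$. If $L$ is finite, we use Remark \ref{rem:generators} and take $f_i=F=t$ and $c=1$.

Apply $\Phi_E$ to these monomials, expand the factors $\pf{f_i(x)}=\qf{f_i(x)}-1$, and transfer to $L$ using $\chi_p$. By Lemma \ref{lem:Phi}, we find that $R_n(E/L)$ is generated by classes $D(p,u;f_1,\ldots,f_n)$ in which $u$ and the $f_i$ divide a power of such an $F$. Fix one of them and set
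\[
P_s=p-s\,\frac{p(c)}{F(c)}\,F.
\]
As $\deg F<d$, this polynomial is monic of degree $d$ in $t$, and $(P_s,F)=(p,F)$ is the unit ideal of $L[s,t]$. Lemma \ref{lem:homotopy} then gives
\[
D(p,u;f)=D(P_1,u;f)\in\sum_{\pi\mid P_1}R_n(L_\pi/L).
\]
But $P_1(c)=0$, so all the irreducible factors of $P_1$ have degree $<d$. By induction, the right-hand side is contained in $R_n(L)$.
\end{proof}

\subsection{Proof of the main theorem}

For $n\geq 1$, the map $\Phi_L$ is injective by Proposition \ref{prop:left}. Its image $R_n(L)$ is the whole of $H_n(L)$ by \eqref{eq:sum} and Proposition \ref{prop:rational}.

For $n=-q\leq 0$, we apply Lemma \ref{lem:contraction} $q$ times. It shows that $\beta\mapsto\beta\cdot[t_1,\ldots,t_q]$ identifies $\sKMW_n$ with $\tZ\{n\}$, and that the two face maps of Section \ref{sec:diagonal} coincide. This formula therefore defines a $\GW(L)$-linear isomorphism $\Phi_L:\KMW_n(L)\to H_n(L)$, which sends $\eta^q$ to $\pf{t_1}\cdots\pf{t_q}=\xi^q$.

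By bilinearity, it suffices to check multiplicativity on the module generators $[a_1,\ldots,a_n]$ and $\eta^q$. For two generators of the same kind, it is the description of the exterior product in Section \ref{sec:diagonal}. The product of $\sigma(a_1,\ldots,a_n)$ and $\xi^q$, in either order, evaluates $r=\min(n,q)$ of the factors $\pf{t_j}$ on $r$ of the coordinates $a_i$. In other words, it turns $r$ factors $\sigma(a_i)$ into $\pf{a_i}$ and leaves $\xi^{q-r}$. Whichever coordinates are used, the result is $\Phi_L(\eta^q[a_1,\ldots,a_n])$.

Thus $\Phi_L$ is an isomorphism of graded rings with $\Phi_L([a])=\sigma(a)$ and $\Phi_L(\eta)=\xi$. These two formulas are preserved by field extensions, which gives naturality. The forgetful map to ordinary motivic cohomology sends $\sigma(a)$ to the graph of $a$ and $\xi$ to zero, which gives the last assertion. \qed

\medskip

Compatibility with transfers, which is the key step of the earlier proof, now comes out as a consequence.

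\begin{coro}
Let $E/L$ be finite and let $\chi$ generate $\omega_{E/L}$. For $n\geq 1$ and $\beta\in\KMW_n(E)$, we have $\Tr^\chi_{E/L}\Phi_E(\beta)=\Phi_L\Tr_{E/L}(\beta\otimes\chi)$, where the transfer on the right is that of Milnor-Witt $\K$-theory.
\end{coro}

\begin{proof}
The section $[t_1,\ldots,t_n]$ is defined over $L$. The projection formula and the transitivity of transfers in Milnor-Witt $\K$-theory then give $\theta_L\Tr^\chi_{E/L}(\alpha)=\Tr_{E/L}(\theta_E(\alpha)\otimes\chi)$. By the theorem, $\theta$ is the inverse of $\Phi$.
\end{proof}

\begin{rem}
With ordinary cycles in place of Chow-Witt groups and all the forms $\qf u$ replaced by $1$, the same four homotopies prove the classical isomorphism $\KM_n(L)\simeq\H^{n,n}(L,\Z)$ of \cite[Theorem 5.1]{MVW}.
\end{rem}


\begin{thebibliography}{99}

\bibitem{AF} A. Asok and J. Fasel, \emph{Comparing Euler classes}, Q. J. Math. \textbf{67} (2016), 603--635.

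\bibitem{Book} T. Bachmann, B. Calm\`es, F. D\'eglise, J. Fasel and P. A. {\O}stv{\ae}r, \emph{Milnor-Witt motives}, arXiv:2004.06634.

\bibitem{BT} H. Bass and J. Tate, \emph{The Milnor ring of a global field}, in Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 349--446.

\bibitem{Becher} K. J. Becher, \emph{Milnor $K$-groups and finite field extensions}, $K$-Theory \textbf{27} (2002), 245--252.

\bibitem{CF1} B. Calm\`es and J. Fasel, \emph{The category of finite MW-correspondences} (also titled \emph{Finite Chow-Witt correspondences}), arXiv:1412.2989.

\bibitem{CF2} B. Calm\`es and J. Fasel, \emph{A comparison theorem for MW-motivic cohomology}, arXiv:1708.06100.

\bibitem{DF} F. D\'eglise and J. Fasel, \emph{MW-motivic complexes}, arXiv:1708.06095.

\bibitem{DK} A. Druzhinin and J. I. Kylling, \emph{Framed correspondences and the zeroth stable motivic homotopy group in odd characteristic}, arXiv:1809.03238.

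\bibitem{Lectures} J. Fasel, \emph{Lectures on Chow-Witt groups}, in Motivic homotopy theory and refined enumerative geometry, Contemp. Math. 745, Amer. Math. Soc., 2020; arXiv:1911.08152.

\bibitem{FO} J. Fasel and P. A. {\O}stv{\ae}r, \emph{A cancellation theorem for Milnor-Witt correspondences}, arXiv:1708.06098.

\bibitem{Feld} N. Feld, \emph{Milnor-Witt cycle modules}, J. Pure Appl. Algebra \textbf{224} (2020); arXiv:1811.12163.

\bibitem{Hoyois} M. Hoyois, \emph{Remarks on the motivic sphere without $\A^1$-invariance}, arXiv:2410.16757.

\bibitem{HK} P. Hu and I. Kriz, \emph{The Steinberg relation in $\A^1$-stable homotopy}, Internat. Math. Res. Notices (2001), no. 17, 907--912.

\bibitem{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Mathematics Monographs 2, Amer. Math. Soc., 2006.

\bibitem{Morel} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

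\bibitem{Neshitov} A. Neshitov, \emph{Framed correspondences and the Milnor-Witt $K$-theory}, arXiv:1410.7417.

\end{thebibliography}

\end{document}
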